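\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\dth}{\partial_\theta}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Effective dynamics without radial rigidity]
{Sharp effective dynamics and defect expansions on thin annuli without radial rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

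\begin{abstract}
We consider the Zakharov--Kuznetsov equation on an annulus of width $2\e$, with a
general coercive transverse operator. We prove that the transverse average of every
weak solution stays within $C(1+t)^{8s/3}\e^s$ of the periodic Korteweg--de Vries flow
in $H^{-s}$, for $0\le s\le 3/4$. The constant depends only on an $L^2$ bound for the
solution. No energy bound and no radial rigidity are assumed, and the power of $\e$ is
optimal. For every polynomial nonlinearity of degree at least three, the corresponding
convergence statement is false.

For the Neumann problem with smooth data of any size, we also expand the transverse
defect to all orders on every bounded time interval. The leading term solves a resonant
system, whose smooth solutions are shown to be global.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A wave confined to a thin annulus is expected to follow an equation on the limiting
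circle. The usual explanation is radial rigidity: transverse variations cost much
energy, so a solution of bounded energy is nearly a function of the angle alone.

Rigorous reductions for dispersive equations have been built on this mechanism.
M\'ehats and Raymond \cite{MR} obtain convergence rates for the cubic Schr\"odinger
equation in a thin waveguide, with data concentrated on the first transverse mode.
Magnot \cite[Theorems 4.2 and 4.4]{Mag} states a reduction theorem and a first-order
defect expansion for polynomial Hamiltonian equations on thin annuli. His reduction
assumes uniform Sobolev bounds, relies on rigidity, and gives convergence along
subsequences on a fixed time interval. Among the models of \cite[Section 5]{Mag}, the one
that contains transverse derivatives is the Zakharov--Kuznetsov (ZK) equation
\begin{equation}\label{eq:zk}
\partial_tu+u\,\dth u+\dth^3u+\dth\partial_r^2u=0,\qquad |r-1|<\e ,
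\end{equation}
whose limit is the Korteweg--de Vries (KdV) equation. We know of no other treatment of
this limit.

In this work we show that the reduction of \eqref{eq:zk} does not depend on rigidity.
The transverse part of the solution may be as large as the average and may oscillate at
arbitrarily high frequencies. It nevertheless has almost no effect on the average,
because it cannot resonate with angular frequencies below a fixed multiple of $1/\e$.

The first main result is an error estimate of optimal order $\e^s$ in $H^{-s}$,
$0\le s\le3/4$, for all weak solutions bounded in $L^2$. It gives convergence up to times
$o(\e^{-3/8})$, and the KdV actions are almost conserved up to times $o(\e^{-3/4})$.
The regularity is a full derivative below the range $H^s$, $s>1$, in which Kinoshita
and Schippa \cite{KS} prove local well-posedness of periodic ZK; see also \cite{LPRT}.
We use no uniqueness or continuity property of the two-dimensional flow.

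The second result describes the transverse part for smooth data. We expand the solution
to all orders in $\e^2$, with remainder estimates on every bounded time interval. The
cell problems are posed in a fast time variable.

We treat quadratic nonlinearities and coefficients independent of the angle. The
restriction on the degree is necessary: we show that rigidity cannot be dropped for any
polynomial nonlinearity of higher degree.

Several of our tools come from earlier work. The decoupling of an average from fast waves
is familiar for rotating fluids \cite{BMN,GSR}, and the filtering used for the defect is
Schochet's method \cite{Sch}. We use differentiation by parts in time as in Babin, Ilyin
and Titi \cite{BIT}, Strichartz estimates on frequency-dependent time intervals as in
\cite{BGT,KTz}, the Fourier restriction spaces of \cite{Bou,CKSTT}, and an iteration of
Giaquinta--Giusti type \cite{GG}. The insensitivity of low KdV frequencies to high ones
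was proved in \cite{CKSTT2}. The new point is that a short-time Strichartz estimate holds
for arbitrary $L^2$ weak solutions and controls the normal form remainder uniformly
in $\e$.

\medskip
\noindent\textbf{Structure of the paper.}
Sections~\ref{sec:geometry} and~\ref{sec:equations} describe the transverse operators and
the equations. The main theorems are stated in Section~\ref{sec:main}, and their
optimality is discussed in Section~\ref{sec:optimal}. Section~\ref{sec:proofs} contains
the proofs, except for two explicit constructions given in Appendix~\ref{app}.

\section{Geometry and transverse spectrum}\label{sec:geometry}

\subsection{Rescaled coordinates}

Let $0<\e\le1/2$ and write $r=1+\e\rho$, with $\rho\in(-1,1)$ and
$\theta\in\T=\mathbb R/2\pi\mathbb Z$. We give $\T$ the measure $d\theta/2\pi$. On $(-1,1)$
we fix a probability measure $\nu$ with density between $1/4$ and $1$, for instance
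$d\rho/2$ or the normalized area measure $(1+\e\rho)\,d\rho/2$. Unlabelled integrals and
the $L^2$ norm $\|\cdot\|$ refer to these measures. The transverse average is
\[
\bar u(\theta)=\int u(\rho,\theta)\,d\nu(\rho).
\]
On $\T$ we set $\|v\|_{H^s}^2=\sum_k\max(1,|k|)^{2s}|v_k|^2$. For real $R>0$, $P_R$ is the
projection onto the angular frequencies $|k|\le R$.

\subsection{Transverse operators}

\begin{definition}[Admissible operators]
A real, nonnegative, self-adjoint operator $\A$ on $L^2(\nu)$ is \emph{admissible} if
$\A1=0$, its form domain lies in $H^1(-1,1)$, and on that domain
\[
\|\A^{1/2}\phi\|\ge\e^{-1}\|\partial_\rho\phi\| .
\]
\end{definition}

\begin{example}
With Neumann conditions, $-\partial_r^2$ is admissible for $d\rho/2$. For the area measure
one may take $-r^{-1}\partial_r(r\,a(r)\partial_r)$, where $a\ge1$ is bounded and
measurable and may oscillate at any scale. One may also add $\|\partial_r^j\phi\|^2$,
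$j\ge2$, to the quadratic form.
\end{example}

An admissible operator has compact resolvent. Let $e_0=1,e_1,e_2,\dots$ be a real
orthonormal eigenbasis, with eigenvalues $0=\mu_0\le\mu_1\le\cdots$. Each $e_n$ is bounded,
so for integrable $u$ we can define $u_{k,n}=\int u\,e^{-ik\theta}e_n$. Throughout,
\[
N=\frac1{8\e}.
\]

\begin{proposition}[Spectral bounds and nonresonance]\label{prop:spectral}
We have $\mu_1\ge N^2$ and
\begin{equation}\label{eq:weyl}
\sup_\rho\sum_{\mu_n\le L^2}e_n(\rho)^2\le1+L/N\qquad(L\ge0).
\end{equation}
If $n\ge1$ and $|k_1+k_2|\le N$, then
\begin{equation}\label{eq:nonres}
\mu_n-3k_1k_2\ge\tfrac1{10}(\mu_n+k_2^2).
\end{equation}
\end{proposition}

\section{Evolution equations and energy structures}\label{sec:equations}

\subsection{Weak solutions}

We study real solutions of
\begin{equation}\label{eq:main}
\partial_tu+\dth\bigl(\dth^2u-\A u+\tfrac12u^2\bigr)=f,
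\qquad f\in L^\infty(0,T;L^2).
\end{equation}
This is $\partial_tu=\dth\,\delta\mathcal H/\delta u+f$ with
$\mathcal H(u)=\frac12\|\dth u\|^2+\frac12\|\A^{1/2}u\|^2-\frac16\int u^3$.

\begin{definition}[Weak solutions]
A \emph{weak solution} is a real $u\in L^\infty(0,T;L^2)$ such that, in the sense of
distributions in $t$,
\begin{equation}\label{eq:modes}
\partial_tu_{k,n}=i(k^3+\mu_nk)u_{k,n}-\tfrac{ik}2(u^2)_{k,n}+f_{k,n}
\qquad(k\in\mathbb Z,\ n\ge0).
\end{equation}
\end{definition}

Each $u_{k,n}$ is then Lipschitz, and we always use the weakly continuous representative
of $u$.

\begin{remark}\label{rem:existence}
If $f=0$, every datum of finite energy has a global weak solution with constant $L^2$
norm. Indeed, the Galerkin truncations of \eqref{eq:modes} conserve $\|u\|$ and
$\mathcal H$. Since $\|u\|_{L^3}^3\le C\|u\|^2\|u\|_{H^1}$, they are bounded in $H^1$ at
fixed $\e$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^2)$ for
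every $T$.
\end{remark}

\subsection{The KdV flow}

By \cite{Bou}, the equation $\partial_tq+\dth^3q+q\,\dth q=0$ defines a global continuous
flow $S(t)$ on $L^2(\T)$ that conserves the mean and the $L^2$ norm. Its trajectories are
weak solutions of \eqref{eq:main} with $f=0$, for every $\e$ and $\A$.

For long times we use the following result of \cite{KMT,KT}. Let $H_0^{-3/4}$ be the real
mean-zero subspace of $H^{-3/4}(\T)$, and let $\mathfrak h$ be the space of complex
sequences with $\|z\|_{\mathfrak h}^2=\sum_{k\ge1}k^{-1/2}|z_k|^2<\infty$. There is a
real-analytic diffeomorphism $\Phi:H_0^{-3/4}\to\mathfrak h$, the Birkhoff map, such that
for every mean-zero $q\in L^2$
\begin{equation}\label{eq:birkhoff}
\Phi_k(S(t)q)=e^{it\omega_k(q)}\Phi_k(q),\qquad\omega_k(q)\in\mathbb R .
\end{equation}

\subsection{The flat model and its fast group}

The \emph{flat model} is \eqref{eq:zk} with Neumann conditions, so that $d\nu=d\rho/2$,
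$\A=-\partial_r^2$ and $f=0$. Put $y=\pi(\rho+1)/2$ and extend functions evenly to
$y\in\T$. Then
\[
\A=-\lambda\partial_y^2,\qquad\lambda=\frac{\pi^2}{4\e^2}.
\]
Let $\mathcal E$ be the space of real smooth functions on $\T^2$ that are even in $y$, and
write $\widehat U(k,n)$ for the coefficient of $e^{i(k\theta+ny)}$. The Fourier multiplier
$E(\tau)$ with symbol $e^{i\tau kn^2}$ preserves $\mathcal E$, is unitary on every
$H^s(\T^2)$, and is $2\pi$-periodic in $\tau$. Set
\[
Q_\tau(U,V)=E(-\tau)\bigl(E(\tau)U\cdot E(\tau)V\bigr),\qquad
Q=\frac1{2\pi}\int_0^{2\pi}Q_\tau\,d\tau .
\]
The \emph{resonant system} is
\begin{equation}\label{eq:resonant}
\partial_tU+\dth^3U+\tfrac12\dth Q(U,U)=0 .
\end{equation}

\section{Main effective dynamics and defect theorems}\label{sec:main}

\subsection{Assumptions}

Fix $M>0$.
\begin{enumerate}
\item[(H1)] \textbf{Structure.} The operator $\A$ is admissible, and $u$ is a weak solution
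of \eqref{eq:main} on $[0,T]$, with $T\ge1$.
\item[(H2)] \textbf{Mass bound.} $\|u(t)\|\le M$ on $[0,T]$.
\item[(H3)] \textbf{Forcing.} $\|f(t)\|\le M$ and $\int f(t)=0$ for almost every $t$.
\end{enumerate}
Constants written $C_M$ depend only on $M$. In particular they do not depend on $\e$,
$\nu$, $\A$ or $T$.

\subsection{The effective equation}

\begin{theorem}[Effective dynamics from the mass bound]\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}, with $f=0$. For $0\le s\le3/4$ and $0\le t\le T$,
\begin{equation}\label{eq:rate}
\|\bar u(t)-S(t)\bar u(0)\|_{H^{-s}}\le C_M(1+t)^{8s/3}\,\e^s .
\end{equation}
\end{theorem}

This will follow from a stability estimate that also covers forcing.

\begin{theorem}[Stability of the average]\label{thm:stability}
Let $(u,f)$ and $(u',f')$ satisfy {\rm(H1)--(H3)} with the same $\A$, and suppose that
$\int u(0)=\int u'(0)$. For $0\le t_0\le t\le T$, the difference $d=\bar u-\bar u'$
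satisfies
\[
\|d(t)\|_{H^{-3/4}}\le C_Me^{C_M(t-t_0)}
\Bigl(\|d(t_0)\|_{H^{-3/4}}+\|\bar f-\bar f'\|_{L^2(t_0,t;H^{-3/4})}+\e^{3/4}\Bigr).
\]
\end{theorem}

\begin{remark}
The transverse parts of $u$ and $u'$ need not be related. In particular $u'$ may be a weak
solution of KdV with forcing $\bar f$.
\end{remark}

\subsection{Defect expansion to all orders}

\begin{theorem}[Defect expansion]\label{thm:defect}
Let $U^{\rm in}\in\mathcal E$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:resonant} has a unique global solution
$U\in C^\infty([0,\infty);\mathcal E)$ with $U(0)=U^{\rm in}$. Its average $\bar U$ solves
KdV, and $\|U-\bar U\|$ is constant in time.
\item[(ii)] Put $U_0=U$. There are smooth $\mathcal E$-valued correctors $U_j(\tau,t)$,
$j\ge1$, independent of $\e$ and $2\pi$-periodic in $\tau$, with $U_j(0,0)=0$, that solve
the cell problems
\begin{equation}\label{eq:cell}
\partial_\tau U_{j+1}=-(\partial_t+\dth^3)U_j-\tfrac12\dth\sum_{a+b=j}Q_\tau(U_a,U_b),
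\qquad j\ge0 .
\end{equation}
For all $\ell\ge0$ and $T<\infty$ there is $C=C(\ell,T,U^{\rm in})$ such that every weak
solution of the flat model with $\|u(t)\|\le\|u(0)\|$ satisfies
\[
\sup_{0\le t\le T}\Bigl\|u(t)-E(\lambda t)\sum_{j=0}^{\ell}\lambda^{-j}U_j(\lambda t,t)\Bigr\|
\le C\bigl(\e^{2\ell+2}+\|u(0)-U^{\rm in}\|\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=1$, the hypothesis of \cite{Mag} on the data is an $H^1$ bound in $(\rho,\theta)$.
Contrary to \cite[Proposition 2.2]{Mag}, this does not imply rigidity: $\cos y$ is a
stationary solution of the flat model for every $\e$. Theorem~\ref{thm:main} shows that the
KdV limit of the average holds in that class all the same. Theorem~\ref{thm:defect} shows
that the defect then keeps its initial size and in general oscillates on the time scale
$\e^2$.
\end{remark}

\subsection{Asymptotic integrability and strong convergence}

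\begin{corollary}[Almost conservation of the actions]\label{cor:actions}
Under the assumptions of Theorem~\ref{thm:main}, if $\int u(0)=0$, then
\[
\Bigl\|\bigl(|\Phi_k(\bar u(t))|-|\Phi_k(\bar u(0))|\bigr)_{k\ge1}\Bigr\|_{\mathfrak h}
\le C_M(1+t)\,\e^{3/4}.
\]
\end{corollary}

\begin{corollary}[Strong convergence without derivative bounds]\label{cor:strong}
Let $u_\e$ satisfy {\rm(H1)} on a fixed interval $[0,T]$, with $f=0$ and
$\|u_\e(t)\|\le\|u_\e(0)\|$. If $\|u_\e(0)-q_0\|\to0$ as $\e\to0$ for some $q_0\in L^2(\T)$,
then $\sup_{t\le T}\|u_\e(t)-S(t)q_0\|\to0$.
\end{corollary}

\subsection{Outline of the proof}

The average solves KdV with an additional quadratic stress. By \eqref{eq:nonres}, the
frequencies $|k|\le N$ of this stress can be integrated by parts in time. The remainder is
cubic, and a short-time Strichartz estimate bounds it by $N^{-3/4}$. Frequencies up to $R$
of the average are then controlled by frequencies up to $R+\delta$, and an iteration in $R$
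closes the estimate. Frequencies above $N/4$ contribute $O(\e^s)$ in $H^{-s}$ by the mass
bound.

\section{Optimality of the rate and of the degree}\label{sec:optimal}

\subsection{Resonance at frequency $1/\e$}

\begin{proposition}[Sharpness]\label{prop:sharp}
For each $M>0$ there is $c>0$ with the following property. Let $K\ge2$ be an integer and
$\e=\pi/(2\sqrt3K)$. The flat model has a global weak solution with smooth data and
$\|u(t)\|\le M$ such that
\[
\sup_{0\le t\le1}\|\bar u(t)-S(t)\bar u(0)\|_{H^{-s}}\ge c\,\e^s
\qquad(0\le s\le3/4).
\]
\end{proposition}

\subsection{Nonlinearities of higher degree}

\begin{proposition}[Failure of decoupling]\label{prop:degree}
In the flat model, replace $u^2/2$ by a real polynomial $F(u)$ of degree at least three.
Let $u_\e$ be the smooth solution with datum $\cos\theta+\cos y$. Let $q$ solve
$\partial_tq+\dth(\dth^2q+F(q))=0$ with datum $\cos\theta$. There is a smooth function
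$g\ne0$ such that, on a time interval independent of $\e$,
\[
\bar u_\e(t)-q(t)=t\,g+O(t^2)\quad\text{in }L^2(\T),\text{ uniformly in }\e .
\]
In particular $\bar u_\e$ does not converge to $q$, even in distributions.
\end{proposition}

\subsection{Discussion}

The factor $\e^s$ in \eqref{eq:rate} cannot be replaced by $o(\e^s)$ for any $s$ in the
stated range. The case $s=0$ shows that convergence uniform over the mass ball requires a
norm weaker than $L^2$. We do not claim that the endpoint $3/4$ or the power of $1+t$ is
optimal.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:spectral}}

A real $\phi\perp1$ in the form domain vanishes somewhere. Hence
\[
\|\phi\|_{L^\infty}^2\le2\int_{-1}^1|\phi\,\partial_\rho\phi|\,d\rho
\le8\|\phi\|\,\|\partial_\rho\phi\|\le N^{-1}\|\phi\|\,\|\A^{1/2}\phi\| .
\]
Taking $\phi=e_1$ gives $\mu_1\ge N^2$. Next take $\phi=\sum e_n(\rho_0)e_n$, summed over
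$0<\mu_n\le L^2$, and put $\Sigma=\phi(\rho_0)=\|\phi\|^2$. Then $\Sigma^2\le L\Sigma/N$,
which gives \eqref{eq:weyl}. Finally let $k=k_1+k_2$. Since
$3|kk_2|\le\frac9{10}k^2+\frac52k_2^2$ and $k^2\le\mu_n$,
\[
\mu_n-3k_1k_2=\mu_n+3k_2^2-3kk_2\ge\tfrac1{10}\mu_n+\tfrac12k_2^2 .
\]
This proves \eqref{eq:nonres}. \qed

\subsection{A Strichartz estimate for weak solutions}\label{ss:strichartz}

In Sections~\ref{ss:strichartz}--\ref{ss:long} we assume (H1)--(H3), and constants in
$\lesssim$ depend only on $M$. Theorems~\ref{thm:main} and~\ref{thm:stability} are trivial
if $N<1$, so in proving them we take $N\ge1$.

The mean $c=\int u$ is constant. The substitution $u\mapsto u(t,\rho,\theta+ct)-c$, with
$f$ translated accordingly, preserves the equation and the hypotheses, and it maps KdV
trajectories to KdV trajectories. We may therefore assume that $c=0$. We write $v=\bar u$.

Every subinterval of $[0,T]$ of length at most one lies in a subinterval $J$ of length
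one. We fix such a $J$ and translate time so that the smaller interval starts at $0\in J$.

Let $B_1=\{-1,0,1\}$ and $B_K=\{\xi\in\mathbb Z:K/2<|\xi|\le K\}$ for $K=2,4,8,\dots$. For a
symbol $p$, put $\Op(p)u=\sum p(\xi,n)u_{\xi,n}e^{i\xi\theta}e_n$.

\begin{lemma}\label{lem:strichartz}
Let $|p|\le1$, with support in $\{\xi\in B_K,\ \mu_n\le L^2\}$, and put $\Lambda=1+L/N$. Then
\[
\|\Op(p)u\|_{L^2(J;L^\infty)}\lesssim K^{1/4}\Lambda^{1/2}+K^{-1/4}\Lambda .
\]
\end{lemma}

\begin{proof}
Let $I\subset J$ be an interval of length $K^{-2}$.

\step{Step 1: The linear flow.}
Van der Corput's test \cite[Theorem 2.2]{GK} says that if $|\varphi''|\asymp\kappa$ on an
interval of length at most $K$, then the sum of $e^{i\varphi(\xi)}$ over the integers of
that interval is $O(K\kappa^{1/2}+\kappa^{-1/2})$. With $\kappa=K|t|$ it gives
\[
\Bigl|\sum_{\xi\in B_K}e^{i(\xi\theta+\xi^3t)}\Bigr|\lesssim(K|t|)^{-1/2},
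\qquad0<|t|\le K^{-2};
\]
for $K\le2$ this bound is trivial. The right side has integral $O(K^{-3/2})$ over
$|t|\le K^{-2}$. The $TT^*$ argument and Young's inequality yield
\[
\Bigl\|\sum_{\xi\in B_K}a_\xi e^{i(\xi\theta+\xi^3t)}\Bigr\|_{L^2(I;L^\infty)}
\lesssim K^{-3/4}\|a\|_{\ell^2}.
\]

Let $\mathcal U(t)$ have symbol $e^{it(\xi^3+\mu_n\xi)}$, and let $\Pi$ project onto
$\{\xi\in B_K,\ \mu_n\le L^2\}$. For fixed $n$, the factor $e^{it\mu_n\xi}$ is a translation
in $\theta$. Cauchy--Schwarz in $n$ and \eqref{eq:weyl} therefore give
\begin{equation}\label{eq:free}
\|\mathcal U(t)\Pi\phi\|_{L^2(I;L^\infty)}\lesssim K^{-3/4}\Lambda^{1/2}\|\phi\| .
\end{equation}
By duality, for every interval $I'\subset I$,
\begin{equation}\label{eq:dual}
\Bigl\|\int_{I'}\mathcal U(-t)\Pi g(t)\,dt\Bigr\|
\lesssim K^{-3/4}\Lambda^{1/2}\|g\|_{L^2(I;L^1)}
\le K^{-7/4}\Lambda^{1/2}\|g\|_{L^\infty(I;L^1)} .
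\end{equation}

\step{Step 2: Duhamel's formula.}
If $t_1$ is the left endpoint of $I$, then \eqref{eq:modes} gives
\[
\Op(p)u(t)=\mathcal U(t-t_1)\Op(p)u(t_1)
+\int_{t_1}^t\mathcal U(t-t')\Op(p)\bigl(f-\tfrac12\dth(u^2)\bigr)\,dt' .
\]
Both $u^2$ and $f$ are bounded in $L^\infty(I;L^1)$, and $\dth$ costs a factor $K$. By
\eqref{eq:dual}, the integral is $O(K^{-3/4}\Lambda^{1/2})$ in $L^2$. Since
$\|\Pi\phi\|_{L^\infty}\lesssim(K\Lambda)^{1/2}\|\phi\|$ by \eqref{eq:weyl}, it is
$O(K^{-1/4}\Lambda)$ in $L^\infty$. Apply \eqref{eq:free} to the first term, and sum the
squares over a partition of $J$ into $K^2$ such intervals.
\end{proof}

\subsection{Normal form for the stress}

For $0<\delta\le N$ we split
\begin{equation}\label{eq:split}
\overline{u^2}=P_\delta v\,(2v-P_\delta v)+\mathcal N^\delta,
\qquad\mathcal N^\delta=\overline{(u-P_\delta v)^2},
\end{equation}
and we set
\[
g_k(t)=ik\int_0^te^{-ik^3t'}\mathcal N^\delta_k(t')\,dt',\qquad
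G^\delta_R=\sum_{0<|k|\le R}g_k(t)\,e^{i(k\theta+k^3t)} .
\]
Thus $(\partial_t+\dth^3)G_R^\delta=P_R\dth\mathcal N^\delta$ and $G_R^\delta(0)=0$.

\begin{lemma}\label{lem:normal}
Let $0<|k|\le N$ and $\delta_*=\max(1,\delta)$. On $J$ we have $g_k=\beta_k+\gamma_k$, with
\[
\|\beta_k\|_{L^\infty(J)}\lesssim\delta_*^{-2},\qquad
\|\beta_k\|_{H^1(J)}\lesssim|k|,\qquad
\|\gamma_k\|_{H^1(J)}\lesssim\delta_*^{-3/4}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $(k_1,k_2,n)$ with $k_1+k_2=k$ such that $n\ge1$ or
$\min(|k_1|,|k_2|)>\delta$. Then $\mathcal N_k^\delta=\sum_\Gamma u_{k_1,n}u_{k_2,n}$, and
the sum of the absolute values of the terms is at most $M^2$. Put $D=\mu_n-3k_1k_2$. On
$\Gamma$ we have $|D|\gtrsim\delta_*^2$; for $n\ge1$ this follows from \eqref{eq:nonres}.

\step{Step 1: Differentiation by parts.}
Let $\Gamma'\subset\Gamma$ be finite and symmetric in $k_1,k_2$, and set
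$b=\sum_{\Gamma'}D^{-1}u_{k_1,n}u_{k_2,n}$. Then $|b|\lesssim\delta_*^{-2}$. Since
$k_1^3+k_2^3+\mu_nk-k^3=kD$, equation \eqref{eq:modes} gives
\begin{equation}\label{eq:dbp}
(\partial_t-ik^3)b=ik\sum_{\Gamma'}u_{k_1,n}u_{k_2,n}+\mathcal C,
\end{equation}
where
\[
\mathcal C=2\sum_{\Gamma'}\frac{f_{k_1,n}u_{k_2,n}}D-i\int u^2e^{-ik\theta}\Op(p)u,
\qquad p(k_2,n)=\frac{k_1}D\mathbf 1_{\Gamma'}(k_1,k_2,n),\quad k_1=k-k_2 .
\]
Hence $\|\mathcal C\|_{L^2(J)}\lesssim\delta_*^{-2}+\|\Op(p)u\|_{L^2(J;L^\infty)}$.

\step{Step 2: The cubic remainder.}
For $n=0$ we have $|p(\xi,0)|\le|\xi|^{-1}\mathbf 1_{|\xi|>\delta}$. By
Lemma~\ref{lem:strichartz} with $L=0$, this part of $\Op(p)u$ has $L^2(J;L^\infty)$ norm
$\lesssim\sum_{K>\delta}K^{-3/4}\lesssim\delta_*^{-3/4}$. Here and below $K$ is dyadic.

For $n\ge1$ and $\xi\in B_K$, put $L_j=2^j(N+K)$. Split the indices $n$ into the shells
$\mu_n\le L_0^2$ and $L_{j-1}^2<\mu_n\le L_j^2$, $j\ge1$. On shell $j\ge0$ we have
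$\mu_n+\xi^2\gtrsim L_j^2$ and $|k_1|\le N+K$, so \eqref{eq:nonres} gives
$|p|\lesssim4^{-j}(N+K)^{-1}$. By Lemma~\ref{lem:strichartz}, the total contribution is at
most a constant times
\[
\sum_K\sum_{j\ge0}\frac{4^{-j}}{N+K}
\Bigl(K^{1/4}\Bigl(\frac{L_j}N\Bigr)^{1/2}+K^{-1/4}\frac{L_j}N\Bigr)
\lesssim\sum_K\Bigl(\frac{K^{1/4}}{N^{1/2}(N+K)^{1/2}}+\frac{K^{-1/4}}N\Bigr)
\lesssim N^{-3/4}.
\]
As $\delta_*\le N$, we obtain $\|\mathcal C\|_{L^2(J)}\lesssim\delta_*^{-3/4}$, uniformly in
$\Gamma'$.

\step{Step 3: Removal of the truncation.}
Multiply \eqref{eq:dbp} by $e^{-ik^3t}$, integrate from $0$ to $t$, and let $\Gamma'$
increase to $\Gamma$. The two quadratic sums converge pointwise and boundedly. Put
$\beta_k=e^{-ik^3t}b(t)-b(0)$, where $b$ now denotes the full sum. Then
$\gamma_k=g_k-\beta_k$ is the pointwise limit of the functions
$-\int_0^te^{-ik^3t'}\mathcal C\,dt'$, which are $O(\delta_*^{-3/4})$ in $H^1(J)$. Weak
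compactness gives the bound on $\gamma_k$. Finally $|\partial_tg_k|\le M^2|k|$, so
$\|\beta_k\|_{H^1(J)}\lesssim|k|$.
\end{proof}

\subsection{Estimates on the circle}

For a function $a(t,\theta)$ of mean zero in $\theta$, let $\tilde a(\sigma,k)$ be the
Fourier transform in time of $e^{-ik^3t}a_k(t)$. With $\langle\sigma\rangle=1+|\sigma|$, set
\begin{gather*}
\|a\|_{X^{s,b}}=\bigl\||k|^s\langle\sigma\rangle^b\tilde a\bigr\|_{\ell^2_kL^2_\sigma},\qquad
\|a\|_{Y^s}=\|a\|_{X^{s,1/2}}+\bigl\||k|^s\tilde a\bigr\|_{\ell^2_kL^1_\sigma},\\
\|a\|_{Z^s}=\|a\|_{X^{s,-1/2}}
+\bigl\||k|^s\langle\sigma\rangle^{-1}\tilde a\bigr\|_{\ell^2_kL^1_\sigma}.
\end{gather*}
For $[0,T_0]\subset J$, let $Y^s_{T_0}$ be the space of restrictions to $[0,T_0]$, with the
quotient norm. The definitions give $\sup_t\|a(t)\|_{H^s}\lesssim\|a\|_{Y^s}$ and
$\|a\|_{Z^s}\lesssim\|a\|_{L^2H^s}$. We use Bourgain's inequality \cite{Bou},
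\begin{equation}\label{eq:L4}
\|a\|_{L^4(\mathbb R\times\T)}\lesssim\|a\|_{X^{0,1/3}},
\end{equation}
and the linear estimate \cite[Section 7]{CKSTT}: if $(\partial_t+\dth^3)a=g$ on $[0,T_0]$
and $T_0\le1$, then
\begin{equation}\label{eq:linear}
\|a\|_{Y^s_{T_0}}\lesssim\|a(0)\|_{H^s}+\|g\|_{Z^s}.
\end{equation}

Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$, and put $\eta(t)=\chi(t/T_0)$.
The next lemma is a variant of Bourgain's bilinear estimate, and we follow his argument.

\begin{lemma}\label{lem:bilinear}
For $s\in\{0,3/4\}$ and $a,d$ of mean zero,
$\|\eta^2\dth(ad)\|_{Z^{-s}}\lesssim T_0^{1/6}\|a\|_{Y^0}\|d\|_{Y^{-s}}$.
\end{lemma}

\begin{proof}
We have $\|\hat\eta\|_{L^1}+\||\sigma|^{1/2}\hat\eta\|_{L^2}\lesssim1$ and
$\|\hat\eta\|_{L^2}\lesssim T_0^{1/2}$. Young's inequality gives
$\|\eta d\|_{X^{-s,1/2}}\lesssim\|d\|_{Y^{-s}}$ and
$\|\eta d\|_{X^{-s,0}}\lesssim T_0^{1/2}\|d\|_{Y^{-s}}$. By interpolation,
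$\|\eta d\|_{X^{-s,1/3}}\lesssim T_0^{1/6}\|d\|_{Y^{-s}}$, and likewise for $a$. It thus
suffices to prove
\[
\|\dth(ad)\|_{Z^{-s}}\lesssim
\|a\|_{X^{0,1/2}}\|d\|_{X^{-s,1/3}}+\|a\|_{X^{0,1/3}}\|d\|_{X^{-s,1/2}} .
\]

Let $(\sigma_1,k_1)$, $(\sigma_2,k_2)$ and $(\sigma,k)$ be the variables of $d$, $a$ and the
product. All three frequencies are nonzero, and $\sigma_1+\sigma_2-\sigma=3kk_1k_2$. Hence
the largest moduli satisfy $\sigma_{\max}\ge|kk_1k_2|\ge k_{\max}^2/2$. By duality we must
bound the convolution integral of
\[
w\cdot|k_1|^{-s}|\tilde d(\sigma_1,k_1)|\cdot|\tilde a(\sigma_2,k_2)|\cdot\psi(\sigma,k),
\qquad w=|k|^{1-s}|k_1|^s\le k_{\max}\lesssim\sigma_{\max}^{1/2},
\]
for two kinds of $\psi\ge0$. For the first kind,
$\|\langle\sigma\rangle^{1/2}\psi\|_{\ell^2L^2}\le1$. For the second,
$\psi=\alpha_k\langle\sigma\rangle^{-1}$ with $\|\alpha\|_{\ell^2}\le1$. In both cases
$\|\langle\sigma\rangle^{1/3}\psi\|_{\ell^2L^2}\lesssim1$.

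If $\sigma_{\max}$ is $|\sigma_1|$ or $|\sigma_2|$, absorb $w$ into the corresponding factor
and place it in $L^2$. Place the other two factors in $L^4$ and use \eqref{eq:L4}. The same
argument applies if $\sigma_{\max}=|\sigma|$ and $\psi$ is of the first kind. In the
remaining case,
\[
w\psi\lesssim\alpha_k|k|^{1-s}\langle\sigma\rangle^{s/2-1}\mathbf 1_{|\sigma|\ge k^2/2}.
\]
This is bounded in $\ell^2L^2$ because $s<1$, and \eqref{eq:L4} again controls the other
two factors.
\end{proof}

\begin{lemma}\label{lem:G}
For $s\in\{0,3/4\}$ and $0<\delta\le R\le N$, we have
$\|G_R^\delta\|_{Y^{-s}_{T_0}}\lesssim R^{1-s}/\delta$.
\end{lemma}

\begin{proof}
We may assume that $R\ge1$. By reflection and cutoff, each $h\in H^1(J)$ has an extension
to $\mathbb R$ with
\[
\|\langle\sigma\rangle^{1/2}\hat h\|_{L^2}+\|\hat h\|_{L^1}
\lesssim\|h\|_{L^2(J)}^{1/2}\|h\|_{H^1(J)}^{1/2}.
\]
Apply this to $\beta_k$ and to $\gamma_k$. By Lemma~\ref{lem:normal}, the $k$th mode
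contributes at most a constant times $|k|^{-s}(|k|^{1/2}\delta^{-1}+\delta^{-3/4})$. The
$\ell^2$ sum over $0<|k|\le R$ is $O(R/\delta+R^{1/2}\delta^{-3/4})$ for $s=0$, and
$O(R^{1/4}/\delta+\delta^{-3/4})$ for $s=3/4$. Since $\delta\le R$ and $R\ge1$, the first
term dominates in each case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

Let $0<\delta\le R\le N$. Averaging \eqref{eq:main} and using \eqref{eq:split}, we obtain
\begin{equation}\label{eq:low}
(\partial_t+\dth^3)\bigl(P_Rv+\tfrac12G_R^\delta\bigr)
=P_R\bar f-\tfrac12P_R\dth\bigl[P_\delta v\,(2P_{R+\delta}v-P_\delta v)\bigr].
\end{equation}

\step{Step 1: A uniform bound for the low frequencies.}
Put $x(R)=\|P_Rv\|_{Y^0_{T_0}}$. This quantity is nondecreasing in $R$ and vanishes for
$R<1$. It is finite, since $P_Rv$ has finitely many Lipschitz modes. By \eqref{eq:low},
\eqref{eq:linear} and Lemmas~\ref{lem:bilinear} and~\ref{lem:G},
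\begin{equation}\label{eq:x}
x(R)\le C_1R/\delta+C_1T_0^{1/6}x(\delta)\,x(R+\delta),\qquad C_1=C_1(M).
\end{equation}
The datum and the forcing have been absorbed into the first term, as $R/\delta\ge1$. Put
$C_0=8C_1$ and assume that $C_0C_1T_0^{1/6}\le1/4$. We claim that
\begin{equation}\label{eq:apriori}
x(R)\le C_0\qquad(0<R\le N/2).
\end{equation}
By induction on dyadic scales, starting from $R<1$, we may assume that $x(R/2)\le C_0$. Set
\begin{equation}\label{eq:radii}
R_j=(2-2^{-j})R,\qquad\delta_j=2^{-j-1}R,\qquad j\ge0 .
\end{equation}
Then $R_{j+1}=R_j+\delta_j$ and $\delta_j\le R/2$, so \eqref{eq:x} gives
$x(R_j)\le2^{j+2}C_1+\frac14x(R_{j+1})$. Since $x(R_j)\le x(2R)<\infty$, iteration yields
$x(R)\le C_1\sum_{j\ge0}4^{-j}2^{j+2}=C_0$. This proves \eqref{eq:apriori}. The same bound
holds for $v'=\bar u'$.

\step{Step 2: The difference.}
Let $d=v-v'$, $y(R)=\|P_Rd\|_{Y^{-3/4}_{T_0}}$ and
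\[
\Delta=\|d(0)\|_{H^{-3/4}}+\|\bar f-\bar f'\|_{L^2(0,T_0;H^{-3/4})}.
\]
The difference of the square brackets in \eqref{eq:low} for $v$ and $v'$ is
\[
P_\delta d\,(2P_{R+\delta}v-P_\delta v)+P_\delta v'\,(2P_{R+\delta}d-P_\delta d).
\]
Suppose that $R+\delta\le N/2$. Estimate these products by Lemma~\ref{lem:bilinear} and
\eqref{eq:apriori}. Apply Lemma~\ref{lem:G} to the two stresses separately. This gives
\[
y(R)\le C_2\bigl(\Delta+R^{1/4}/\delta\bigr)+C_2T_0^{1/6}y(R+\delta),\qquad C_2=C_2(M).
\]
Assume also that $C_2T_0^{1/6}\le1/4$, and iterate along \eqref{eq:radii} with $R=N/4$. We get
\[
y(N/4)\lesssim\sum_{j\ge0}4^{-j}\bigl(\Delta+2^jN^{-3/4}\bigr)\lesssim\Delta+N^{-3/4}.
\]

\step{Step 3: Conclusion.}
By (H2), $\|(1-P_{N/4})d(t)\|_{H^{-3/4}}\lesssim N^{-3/4}$. Hence
\[
\sup_{0\le t\le T_0}\|d(t)\|_{H^{-3/4}}\lesssim\Delta+\e^{3/4}.
\]
The conditions on $T_0$ involve only $M$. Applying this estimate on consecutive intervals
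covering $[t_0,t]$ proves the theorem. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}\label{ss:long}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal B$ be the set of real mean-zero $q\in L^2(\T)$ with $\|q\|\le M$. It is
invariant under $S(t)$ and compact in $H^{-3/4}$. A locally Lipschitz map is Lipschitz on
compact sets, so $\Phi$ is bi-Lipschitz on $\mathcal B$.

\step{Step 1: KdV trajectories separate at most linearly.}
Let $q,q'\in\mathcal B$. Apply Theorem~\ref{thm:stability} to their KdV trajectories and let
$\e\to0$. This gives $\|S(t)q-S(t)q'\|_{H^{-3/4}}\lesssim\|q-q'\|_{H^{-3/4}}$ for
$0\le t\le1$. Put
\[
\zeta(t)=\Bigl\|\bigl((e^{it(\omega_k(q)-\omega_k(q'))}-1)\Phi_k(q)\bigr)_k\Bigr\|_{\mathfrak h}.
\]
By \eqref{eq:birkhoff}, $\zeta(t)$ differs from
$\|\Phi(S(t)q)-\Phi(S(t)q')\|_{\mathfrak h}$ by at most $\|\Phi(q)-\Phi(q')\|_{\mathfrak h}$.
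Thus $\zeta\lesssim\|q-q'\|_{H^{-3/4}}$ on $[0,1]$. Since $\zeta(t+t')\le\zeta(t)+\zeta(t')$,
it follows that
\begin{equation}\label{eq:lip}
\|S(t)q-S(t)q'\|_{H^{-3/4}}\lesssim(1+t)\|q-q'\|_{H^{-3/4}}\qquad(t\ge0).
\end{equation}

\step{Step 2: Summation of the errors.}
Let $t_j=\min(j,t)$ for $0\le j\le\lceil t\rceil$. Each $v(t_j)$ lies in $\mathcal B$, and
Theorem~\ref{thm:stability} gives
\begin{equation}\label{eq:onestep}
\|v(t_j)-S(t_j-t_{j-1})v(t_{j-1})\|_{H^{-3/4}}\lesssim\e^{3/4}.
\end{equation}
Write
\[
v(t)-S(t)v(0)=\sum_{j=1}^{\lceil t\rceil}
\bigl[S(t-t_j)v(t_j)-S(t-t_j)S(t_j-t_{j-1})v(t_{j-1})\bigr].
\]
By \eqref{eq:lip} and \eqref{eq:onestep}, the $H^{-3/4}$ norm of the left side is
$O((1+t)^2\e^{3/4})$. Its $L^2$ norm is at most $2M$. Interpolation gives \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:actions}]
The map $q\mapsto(|\Phi_k(q)|)_k$ is Lipschitz on $\mathcal B$ and is invariant under
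$S(t)$. Apply it to \eqref{eq:onestep} and sum over $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Put $q(t)=S(t)q_0$. Then
\[
\|u_\e(t)-q(t)\|^2\le\|u_\e(0)\|^2-\|q_0\|^2-2\int(\bar u_\e(t)-q(t))\,q(t).
\]
The function $\bar u_\e-q$ is bounded in $L^2$. By Theorem~\ref{thm:main} and the continuity
of $S$, it tends to zero in $H^{-3/4}$, uniformly on $[0,T]$. As $q([0,T])$ is compact in
$L^2$, the right side tends to zero uniformly.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:defect}}

We first record the usual relative energy inequality.

\begin{lemma}\label{lem:relative}
Let $u$ be a weak solution of the flat model with $\|u(t)\|\le\|u(0)\|$. Let
$z\in C^1([0,T];\mathcal E)$, with residual
$\mathcal R=\partial_tz+\dth(\dth^2z-\A z+z^2/2)$. Then
\[
\|(u-z)(t)\|\le\Bigl(\|(u-z)(0)\|+\int_0^t\|\mathcal R\|\,dt'\Bigr)
\exp\Bigl(\frac12\int_0^t\|\dth z\|_{L^\infty}\,dt'\Bigr).
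\]
\end{lemma}

\begin{proof}
The coefficients of $z$ decay rapidly, so we may test \eqref{eq:modes} against $z$. Using
$\int z^2\dth z=0$, we find
\[
\frac d{dt}\int uz=\int u\,\mathcal R+\frac12\int(u-z)^2\dth z,\qquad
\frac d{dt}\|z\|^2=2\int z\,\mathcal R .
\]
Together with $\|u(t)\|\le\|u(0)\|$, this gives
\[
\|(u-z)(t)\|^2\le\|(u-z)(0)\|^2
+\int_0^t\bigl(2\|\mathcal R\|\,\|u-z\|+\|\dth z\|_{L^\infty}\|u-z\|^2\bigr)\,dt'.
\]
Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
In this proof $s\ge3$ is an integer, and constants may depend on $s$ and $U^{\rm in}$.

\step{Step 1: Local theory.}
The product $Q$ obeys the Leibniz rule, and $\int V_1\,Q(V_2,V_3)$ is symmetric in its three
arguments. Since $E(\tau)$ is unitary on $H^s$, the energy inequalities for the ordinary
product can be averaged in $\tau$. They give
\begin{equation}\label{eq:energy}
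|\langle\dth Q(U,U),U\rangle_{H^s}|\lesssim\|U\|_{H^3}\|U\|_{H^s}^2,\qquad
|\langle\dth Q(U,V),V\rangle_{H^s}|\lesssim\|U\|_{H^{s+1}}\|V\|_{H^s}^2 .
\end{equation}
The Galerkin method therefore yields a unique smooth solution of \eqref{eq:resonant}, which
continues as long as its $H^3$ norm stays bounded. It conserves $\|U\|$, the Hamiltonian
$\frac12\|\dth U\|^2-\frac16\int U\,Q(U,U)$, and the angular mean
$U^\circ(y)=\int U\,d\theta/2\pi$. Put $W=U-U^\circ$.

\step{Step 2: Sparsity of the resonances.}
The coefficient $\widehat{Q(U,V)}(k,n)$ is the sum of
$\widehat U(k_1,n_1)\widehat V(k_2,n-n_1)$ over
\begin{equation}\label{eq:triads}
k_1+k_2=k,\qquad k_1n_1^2+k_2(n-n_1)^2=kn^2 .
\end{equation}
The second equation is quadratic in $n_1$ with leading coefficient $k$. If $k\ne0$ it has
at most two solutions, and so
\[
\|\widehat{Q(U,V)}(k,\cdot)\|_{\ell^2}\le\sqrt2\sum_{k_1+k_2=k}
\|\widehat U(k_1,\cdot)\|_{\ell^2}\|\widehat V(k_2,\cdot)\|_{\ell^2}.
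\]
Let $Q'$ be $Q$ with the output modes $k=0$ removed, and put
$|U|_*=\sum_k\|\widehat U(k,\cdot)\|_{\ell^2}$. The last bound also holds with absolute
values inside the sums. Distributing the Sobolev weight and using Young's inequality, we
obtain for $\sigma\ge0$
\begin{equation}\label{eq:tame}
|Q'(U,V)|_*\lesssim|U|_*|V|_*,\qquad
\|Q'(U,V)\|_{H^\sigma}\lesssim_\sigma|U|_*\|V\|_{H^\sigma}+\|U\|_{H^\sigma}|V|_* .
\end{equation}

By symmetry,
\[
\int U\,Q(U,U)-\int U^\circ Q(U^\circ,U^\circ)
=\int W\bigl(Q'(U,U)+Q'(U^\circ,U)\bigr)=O(\|U\|^2|U|_*).
\]
Also $|U|_*\lesssim\|U\|+\|\dth U\|$. The conservation laws thus give
$\|\dth U\|^2\lesssim1+\|\dth U\|$. Hence $|U(t)|_*\lesssim1$ on the whole interval of
existence.

\step{Step 3: Global regularity.}
If $k_1=0$ and $k\ne0$, then \eqref{eq:triads} forces $n-n_1=\pm n$. As $W$ is even in $y$,
we get $Q(U^\circ,W)=\mathsf CW$, where $\mathsf C$ is the multiplier with symbol
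\[
\widehat U(0,0)+\mathbf 1_{n\ne0}\,\widehat U(0,2n).
\]
This symbol is real, bounded and independent of time. Let $h=\dth^{-1}W$ be the primitive
of zero angular mean. Then
\begin{align*}
(\partial_t+\dth^3+\mathsf C\dth)W&=-\tfrac12\dth Q(W,W),\\
(\partial_t+\dth^3)h&=-\tfrac12Q'(U,U),\\
(\partial_t+\dth^3)Q(h,h)&=3\dth Q(W,W)-Q(h,Q'(U,U)).
\end{align*}
Set $Z=W+\frac16(1-P_R)Q(h,h)$. Since $\dth Q(h,h)=2Q(h,W)$, \eqref{eq:tame} gives
$\|Z-W\|_{H^s}\lesssim R^{-1}\|W\|_{H^s}$. Fix $R$ so large that
$\|Z-W\|_{H^s}\le\frac12\|W\|_{H^s}$. The identities above yield
\[
(\partial_t+\dth^3+\mathsf C\dth)Z=-\tfrac12P_R\dth Q(W,W)
+(1-P_R)\bigl[\tfrac13\mathsf CQ(h,W)-\tfrac16Q(h,Q'(U,U))\bigr].
\]
On the right, every $Q$ can be replaced by $Q'$. By \eqref{eq:tame} and Step 2, the right
side has $H^s$ norm $\lesssim\|U\|_{H^s}\lesssim1+\|Z\|_{H^s}$. The operator
$\dth^3+\mathsf C\dth$ is skew-adjoint on $H^s$. So $\|U(t)\|_{H^s}$ grows at most
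exponentially, and $U$ is global.

For $n=0$ and $k\ne0$, \eqref{eq:triads} forces $n_1=0$. Hence
$\dth\overline{Q(U,U)}=\dth(\bar U^2)$, and $\bar U$ solves KdV. It follows that
$\|U-\bar U\|^2=\|U\|^2-\|\bar U\|^2$ is constant. This proves (i).

\step{Step 4: The cell problems.}
Equation \eqref{eq:cell} has a periodic solution exactly when its right side has mean zero
in $\tau$. For $j=0$ this condition is \eqref{eq:resonant}. Suppose that $U_0,\dots,U_{j-1}$
have been constructed and that the condition holds at level $j-1$. Then
$U_j=\widetilde U_j(\tau,t)+V_j(t)$, where $\widetilde U_j$ has mean zero in $\tau$ and is
determined. The condition at level $j$ reads
\[
(\partial_t+\dth^3)V_j+\dth Q(U,V_j)=F_j,
\]
where $F_j$ is smooth and depends only on $U_0,\dots,U_{j-1}$ and $\widetilde U_j$. By the
second inequality in \eqref{eq:energy}, this linear equation has a global smooth solution
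with $V_j(0)=-\widetilde U_j(0,0)$. This completes the induction.

\step{Step 5: The remainder.}
Let $z(t)=E(\lambda t)\sum_{j=0}^{\ell+1}\lambda^{-j}U_j(\lambda t,t)$, so that
$z(0)=U^{\rm in}$. The time derivative of $E(\lambda t)$ cancels $-\dth\A z$ in the residual
$\mathcal R$, and \eqref{eq:cell} cancels the terms of order $\lambda^{-j}$ for
$0\le j\le\ell$. Since $E$ is unitary on each $H^s$ and the $U_j$ are periodic in $\tau$, we
have $\|\mathcal R\|\le C\lambda^{-\ell-1}$ and $\|\dth z\|_{L^\infty}\le C$ on $[0,T]$. The
last term of $z$ is $O(\lambda^{-\ell-1})$ in $L^2$. Lemma~\ref{lem:relative} now gives (ii).
\end{proof}

\appendix

\section{Explicit constructions}\label{app}

\subsection{Proof of Proposition~\ref{prop:sharp}}

The choice of $\e$ means that $\lambda=3K^2$. The role of the factor $\sqrt3$ in the
resonances of periodic ZK is noted in \cite{LPRT}. The function
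\[
z=\sqrt2\,M\cos(K\theta+4K^3t)\cos y
\]
solves the linear part of the flat model and has $\|z\|=M/\sqrt2$. Let $u$ be the solution
from Remark~\ref{rem:existence} with $u(0)=z(0)$. Then $\bar u(0)=0$, so $S(t)\bar u(0)=0$.

The residual of $z$ is $z\,\dth z$. Both $\|z\,\dth z\|$ and $\|\dth z\|_{L^\infty}$ are
$O(K)$, so Lemma~\ref{lem:relative} gives $\|(u-z)(t)\|\le C_MKt$ for $Kt\le1$. Moreover
$(z^2)_{2K,0}=\frac14M^2e^{i(2K)^3t}$. By \eqref{eq:modes},
\[
e^{-i(2K)^3t}u_{2K,0}(t)=-iK\int_0^te^{-i(2K)^3t'}(u^2)_{2K,0}\,dt'
=-\tfrac i4M^2Kt+O\bigl((Kt)^2\bigr).
\]
Take $t=\kappa/K$, with $\kappa=\kappa(M)\in(0,1]$ small. Then $|u_{2K,0}(t)|\ge M^2\kappa/8$,
and therefore $\|\bar u(t)\|_{H^{-s}}\ge(2K)^{-s}M^2\kappa/8\ge c\,\e^s$. \qed

\subsection{Proof of Proposition~\ref{prop:degree}}

Let $u^{\rm in}=\cos\theta+\cos y$. The linear part of the equation is skew-adjoint on
$H^6(\T^2)$. The classical energy method therefore gives smooth solutions $u_\e$ and $q$
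that are bounded in $H^6$ on an interval $[0,t_*]$, with $t_*$ and the bound independent of
$\e$. By the equation, $\partial_t(E(-\lambda t)u_\e)$ is uniformly bounded in $H^3$. Since
$E(\tau)u^{\rm in}=u^{\rm in}$ for every $\tau$, it follows that
$\|u_\e(t)-u^{\rm in}\|_{H^3}\le Ct$. Likewise $\|q(t)-\cos\theta\|_{H^3}\le Ct$.

Averaging in $y$ removes the singular term. We obtain, in $L^2$ and uniformly in $\e$,
\[
\partial_t(\bar u_\e-q)=-\dth\bigl(G(\cos\theta)\bigr)+O(t),\qquad
G(a)=\frac1{2\pi}\int_0^{2\pi}F(a+\cos y)\,dy-F(a).
\]
The polynomial $G$ equals $F''/4$ up to terms of lower degree, so it has degree
$\deg F-2\ge1$. Hence $g=-\dth(G(\cos\theta))$ is not zero. Integration in time finishes the
proof. \qed

\begin{thebibliography}{99}

\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi,
\emph{On the regularization mechanism for the periodic Korteweg--de Vries equation},
Comm. Pure Appl. Math. 64 (2011).

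\bibitem{BMN} A.~Babin, A.~Mahalov, B.~Nicolaenko,
\emph{Global splitting, integrability and regularity of 3D Euler and Navier--Stokes
equations for uniformly rotating fluids}, Eur. J. Mech. B Fluids 15 (1996).

\bibitem{Bou} J.~Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and applications
to nonlinear evolution equations. II. The KdV equation}, Geom. Funct. Anal. 3 (1993).

\bibitem{BGT} N.~Burq, P.~G\'erard, N.~Tzvetkov,
\emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact
manifolds}, Amer. J. Math. 126 (2004).

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
\emph{Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$},
J. Amer. Math. Soc. 16 (2003).

\bibitem{CKSTT2} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
\emph{Symplectic nonsqueezing of the Korteweg--de Vries flow}, Acta Math. 195 (2005).

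\bibitem{GSR} I.~Gallagher, L.~Saint-Raymond,
\emph{Weak convergence results for inhomogeneous rotating fluid equations},
J. Anal. Math. 99 (2006).

\bibitem{GG} M.~Giaquinta, E.~Giusti,
\emph{On the regularity of the minima of variational integrals}, Acta Math. 148 (1982).

\bibitem{GK} S.~W.~Graham, G.~Kolesnik,
\emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{KMT} T.~Kappeler, C.~M\"ohr, P.~Topalov,
\emph{Birkhoff coordinates for KdV on phase spaces of distributions},
Selecta Math. (N.S.) 11 (2005).

\bibitem{KT} T.~Kappeler, P.~Topalov,
\emph{Global wellposedness of KdV in $H^{-1}(\mathbb T,\mathbb R)$},
Duke Math. J. 135 (2006).

\bibitem{KS} S.~Kinoshita, R.~Schippa,
\emph{Loomis--Whitney-type inequalities and low regularity well-posedness of the periodic
Zakharov--Kuznetsov equation}, J. Funct. Anal. 280 (2021); arXiv:2003.02694.

\bibitem{KTz} H.~Koch, N.~Tzvetkov,
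\emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\mathbb R)$},
Int. Math. Res. Not. (2003).

\bibitem{LPRT} F.~Linares, M.~Panthee, T.~Robert, N.~Tzvetkov,
\emph{On the periodic Zakharov--Kuznetsov equation},
Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1809.02027.

\bibitem{Mag} J.-P.~Magnot,
\emph{Effective dynamics and defect expansions for polynomial PDEs on thin annuli},
arXiv:2602.12308 (2026).

\bibitem{MR} F.~M\'ehats, N.~Raymond,
\emph{Strong confinement limit for the nonlinear Schr\"odinger equation constrained on a
curve}, Ann. Henri Poincar\'e 18 (2017); arXiv:1412.1049.

\bibitem{Sch} S.~Schochet,
\emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations 114 (1994).

\end{thebibliography}

\end{document}
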